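\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\tr}{tr}

\title{\bf Omitted values and an invariant Schottky theorem\\ for slice regular functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the finite sets of quaternions whose omission forces a Schwarz--Pick estimate for slice regular functions on the unit ball. The same sets are exactly those which force normality on domains without real points. A set fails if and only if, together with $\infty$, it can be moved by a M\"obius transformation into two complex lines of $\C^2$. It follows that seven generic values suffice and six never do. We also obtain a Schottky inequality with the optimal order of growth.
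\end{abstract}

{\small
\noindent{\bf Notation.} \it We write $\HH\cong\RR^4$ for the quaternions, $\BB$ for their open unit ball and $\s$ for the sphere of imaginary units. We set $\widehat\HH=\HH\cup\{\infty\}$, and $\widehat E=E\cup\{\infty\}$ for $E\subseteq\HH$. M\"obius transformations are the conformal self-maps of $\widehat\HH$, of either orientation. Lines and planes, completed by $\infty$, count as circles and two-spheres. The imaginary unit of $\C$ is $\iota$, and $\HH\otimes_\RR\C=\C^4$ carries the bilinear form $\zeta\cdot\eta=\sum\zeta_l\eta_l$, with $Q(\zeta)=\zeta\cdot\zeta$. The unit disc of $\C$ is $\Delta$, and $\rho$ is the distance of the metric $|dz|/(1-|z|^2)$. \rm}

\section{Introduction}

Let $\Omega\subseteq\HH$ be an axially symmetric domain. A slice regular function on $\Omega$ has the form
\[
f(x+yI)=A(z)+IB(z),\qquad z=x+\iota y,\quad I\in\s,
\]
where the \emph{stem} $F=A+\iota B$ is a holomorphic map into $\C^4$. See \cite{GSS,GP} for the theory. For $E\subseteq\HH$, let $\F(\Omega,E)$ be the family of slice regular functions on $\Omega$ which take no value in $E$.

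In one complex variable, two omitted values give the theorems of Picard, Montel and Schottky, and a uniform bound on $(1-|z|^2)|f'|/(1+|f|^2)$; see \cite{LV}. Over the quaternions, Bisi and Winkelmann \cite{BW} proved a Picard theorem: an entire slice regular function omitting five values which lie in no real affine hyperplane is constant, while any three values can be omitted. The problem of a Montel-type criterion for omitted values is posed in \cite[Open Problem 12.1]{NF}. The three-dimensional case is singled out there as the first new one. The obstacle noted there is that the relevant quadrics in affine space share their conic at infinity, so that the classical hyperbolicity theorems do not apply directly.

We work in a different compactification. The function $f$ maps each sphere $x+y\s$ onto a round two-sphere or a point, and this image is encoded by
\[
V_f(z)=[1:F(z):Q(F(z))],
\]
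a point of a smooth quadric $\Q\subset\C\mathbb P^5$. The role of the spherical derivative is played by
\[
f^\#=\left(\partial_z\partial_{\bar z}\log\left(1+2|F|^2+|Q(F)|^2\right)\right)^{1/2},
\]
the speed of $V_f$ in the Fubini--Study metric.

Identify $\HH$ with $\C^2$ by $p\mapsto(p_0+\iota p_1,p_2+\iota p_3)$.

\begin{defn}
A set $X\subseteq\widehat\HH$ is \emph{exceptional} if some M\"obius transformation maps it into $L_0\cup L_1\cup\{\infty\}$, where $L_0,L_1$ are affine complex lines in $\C^2$.
\end{defn}

\begin{teo}\label{main}
For a finite set $E\subset\HH$ the following are equivalent.
\begin{itemize}
\item[(a)] $\widehat E$ is not exceptional.
\item[(b)] There is a constant $C$ such that $(1-|z|^2)f^\#(z)\le C$ for all $f\in\F(\BB,E)$ and $z\in\Delta$.
\item[(c)] For every axially symmetric domain $\Omega$, the maps $V_f$, $f\in\F(\Omega,E)$, form a normal family of maps into $\Q$.
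\item[(d)] The same holds for one axially symmetric domain without real points.
\end{itemize}
Condition (a) implies the others for infinite $E$ as well.
\end{teo}

Two complex lines thus take the place of the two points of the Riemann sphere in the classical theory. To state the consequences for the functions themselves, put $M_f(z)=\max_{I\in\s}|f(x+yI)|$.

\begin{teo}\label{schottky}
Suppose that $\widehat E$ is not exceptional.

\noindent{\bf(I)} Every sequence in $\F(\Omega,E)$ has a subsequence along which either $f_n$ converges locally uniformly to a slice regular function, or $M_{f_n}\to\infty$ locally uniformly. If $\Omega$ meets $\RR$, then in the second case $f_n\to\infty$ locally uniformly.

\noindent{\bf(II)} There is $C=C(E)$ such that, for $f\in\F(\BB,E)$ and $z,w\in\Delta$,
\[
\log^+M_f(z)\le C\left(1+\log^+M_f(w)\right)e^{2\rho(z,w)}.
\]
In particular, $\log^+|f(q)|\le C\left(1+\log^+|f(0)|\right)\dfrac{1+|q|}{1-|q|}$ on $\BB$.
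\end{teo}

For bounded $E$ the order of growth in (II) is optimal, as is shown by $R\exp\frac{1+q}{1-q}$ with $R$ large. The criterion also gives the exact number of values needed.

\begin{teo}\label{count}
{\bf(I)} If $E$ has at most six points, then $\widehat E$ is exceptional. Moreover, on every $\Omega$ without real points there is a sequence in $\F(\Omega,E)$ which is bounded on one sphere $x+y\s$ and unbounded on every neighborhood of it.

\noindent{\bf(II)} For all $(c_1,\dots,c_7)$ outside a proper real algebraic subset of $\HH^7$, the set $\{c_1,\dots,c_7,\infty\}$ is not exceptional.

\noindent{\bf(III)} If $E$ has eight points and no five points of $\widehat E$ lie on a two-sphere, then $\widehat E$ is not exceptional.
\end{teo}

Corollary \ref{three} describes the exceptional sets lying in a three-dimensional subspace. One limitation should be stated. On a domain which meets $\RR$, condition (a) is sufficient for normality, and on $\BB$ it is necessary for the estimate (b). We do not claim that it is necessary for normality alone on such domains.

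The translation of an omitted value into a zero-free function comes from \cite{BW}. Curves in a four-dimensional quadric were attached to slice regular functions by Gentili, Salamon and Stoppato \cite{GSaSt}. The combination of Borel's theorem with rescaling is the standard approach to complements of hyperplanes; see Green \cite{Green} and \cite{Lang}. Theorem \ref{count}(III) is in line with the usual count of $2n+1$ divisors in general position in dimension $n$. What we add is an exact criterion, with no general position hypothesis. It rests on a reduction of all entire curves to lines (Proposition \ref{entire}), and on the fact that every such line is a limit of discs omitting the given values (Proposition \ref{discs}).

Section \ref{prel} collects background material. Section \ref{quad} describes the quadric and the exceptional sets. Theorem \ref{main} is proved in Section \ref{curves}, and the other two theorems in Section \ref{appl}.

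\section{Preliminaries}\label{prel}

A domain $\Omega\subseteq\HH$ is \emph{axially symmetric} if it is a union of sets $x+y\s$. If $\Omega$ meets $\RR$, let $D=\{x+\iota y:\ x+y\s\subset\Omega\}$. A stem is then a holomorphic map $F:D\to\C^4$ with $F(\bar z)=\overline{F(z)}$. If $\Omega$ has no real points, let $D$ be the part of the same set with $y>0$. A stem is then an arbitrary holomorphic map $F:D\to\C^4$. In both cases $D$ is connected, and the slice regular functions are those induced by stems. On $\BB$ they are the convergent series $\sum q^na_n$.

\begin{lem}\label{image}
We have $f(x+y\s)=\{p\in\HH:\ Q(F(z)-p)=0\}$ and $|F|\le M_f\le\sqrt2\,|F|$.
\end{lem}
\begin{proof}
Since $Q(F-p)=|A-p|^2-|B|^2+2\iota(A-p)\cdot B$, it vanishes exactly when $p-A$ is orthogonal to $B$ and has length $|B|$. The vectors with these two properties are the $IB$, $I\in\s$. The inequalities follow from $|A+IB|^2+|A-IB|^2=2|F|^2$.
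\end{proof}

We use three classical results; see \cite{Lang}.

\begin{teo}[Borel]
Zero-free entire functions, no two of which are proportional, are linearly independent over $\C$.
\end{teo}

\begin{teo}[Brody's reparametrization lemma]
Let $V_n$ be holomorphic maps from $\Delta$ to a compact Hermitian manifold, whose derivatives at $0$ tend to infinity in norm. Then there are holomorphic maps $\varphi_n:\{|z|<R_n\}\to\Delta$, with $R_n\to\infty$, such that a subsequence of $V_n\circ\varphi_n$ converges locally uniformly to a nonconstant entire curve.
\end{teo}

\begin{teo}[Nevanlinna]\label{nev}
A nonconstant zero-free entire function takes every nonzero value with multiplicity one at some point.
\end{teo}

The last statement follows from the second main theorem: two omitted values, $0$ and $\infty$, leave no room for a totally ramified one.

\section{The quadric of two-spheres}\label{quad}

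On $\C^6=\C\oplus\C^4\oplus\C$ consider the symmetric bilinear form
\[
[(\alpha,\zeta,\beta),(\alpha',\zeta',\beta')]=\alpha\beta'+\beta\alpha'-2\,\zeta\cdot\zeta'.
\]
Orthogonality will always refer to this form. A vector $V\ne0$ is \emph{null} if $[V,V]=0$, and $\Q$ is the set of null lines. Put $P(\zeta)=(1,\zeta,Q(\zeta))$ and $P(\infty)=(0,0,1)$. Then
\begin{equation}\label{pair}
[P(\zeta),P(\eta)]=Q(\zeta-\eta),\qquad [P(\zeta),P(\infty)]=1.
\end{equation}
On $\RR^6$ the form has signature $(1,5)$. The map $P$ identifies $\widehat\HH$ with the real points of $\Q$, and the M\"obius transformations with the maps induced by $O(1,5)$. Distinct real points of $\Q$ are never orthogonal.

For $X\subseteq\widehat\HH$ let
\[
\Q_X=\{V\in\Q:\ [V,P(c)]\ne0\text{ for all }c\in X\}.
\]
The points of $\Q$ not orthogonal to $P(\infty)$ are exactly the lines spanned by the $P(\zeta)$, $\zeta\in\C^4$. By Lemma \ref{image} and \eqref{pair}, $f$ omits $E$ if and only if $V_f$ takes values in $\Q_{\widehat E}$.

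The metric on $\Q$ is the one associated with the positive definite kernel
\[
k(\zeta,\eta)=1+2\,\zeta\cdot\bar\eta+Q(\zeta)\overline{Q(\eta)}.
\]
This kernel is the Hermitian product of $P(\zeta)$ and $P(\eta)$ for the norm $\|(\alpha,\zeta,\beta)\|^2=|\alpha|^2+2|\zeta|^2+|\beta|^2$. The speed of a holomorphic curve $V$ in the corresponding Fubini--Study metric is $V^\#=(\partial_z\partial_{\bar z}\log\|V\|^2)^{1/2}$, computed with any holomorphic lift. Thus $f^\#=V_f^\#$.

For a null vector $V$, set
\[
\Sigma(V)=\{c\in\widehat\HH:\ [V,P(c)]=0\}.
\]
The real and imaginary parts of $V$ are orthogonal and have the same square. Because of the signature there are only two possibilities.
\begin{itemize}
\item $V$ is a multiple of a real vector. We then call $V$ \emph{real}. In this case $[V,\bar V]=0$ and $\Sigma(V)$ is a point.
\item The real and imaginary parts span a negative definite plane. In this case $[V,\bar V]<0$ and $\Sigma(V)$ is a two-sphere. Every two-sphere arises in this way.
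\end{itemize}
The \emph{rank} of $X\subseteq\widehat\HH$ is the dimension of the span of $P(X)$. Rank at most $3$ means that $X$ lies on a circle, and rank at most $4$ that it lies on a two-sphere. We shall often use that every complex subspace of dimension at least two contains a null vector.

\subsection{Exceptional sets}

Call $(V_0,V_1)$ a \emph{null pair} if $V_0,V_1$ are linearly independent, null and orthogonal. Equivalently, they span a projective line contained in $\Q$.

\begin{lem}\label{normalform}
For a null pair, $\Sigma(V_0)\cap\Sigma(V_1)\ne\emptyset$. A set $X$ is exceptional if and only if $X\subseteq\Sigma(V_0)\cup\Sigma(V_1)$ for some null pair.
\end{lem}
\begin{proof}
Let $\ell$ be the span of a null pair, and let $W=\{V+\bar V:\ V\in\ell\}\subset\RR^6$. Since $[V+\bar V,V+\bar V]=2[V,\bar V]\le0$, the space $W$ is negative semidefinite, of dimension at most $4$. If $W$ is degenerate, its radical contains a null vector. Otherwise $W^\perp$ has signature $(1,m)$ with $m\ge1$. In both cases $W^\perp$ contains a real null vector, which is a point of $\Sigma(V_0)\cap\Sigma(V_1)$.

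Move this point to $\infty$. Then $V_j=(0,v_j,\beta_j)$, all the products $v_i\cdot v_j$ vanish, and
\begin{equation}\label{lines}
\Sigma(V_j)=\{p\in\HH:\ 2v_j\cdot p=\beta_j\}\cup\{\infty\}.
\end{equation}
The vectors $v_0,v_1$ lie in an isotropic plane of $\C^4$. The real and imaginary parts of a Hermitian orthonormal basis of this plane are mutually orthogonal and of equal length. So, after an orthogonal transformation of $\HH$, the plane is spanned by $(1,\iota,0,0)$ and $(0,0,1,\iota)$. Now $p\mapsto v_j\cdot p$ is a complex linear form on $\C^2$, and \eqref{lines} is a completed complex line or $\{\infty\}$.

Conversely, any two distinct complex lines have the form \eqref{lines} for a null pair.
\end{proof}

\begin{lem}\label{circle}
Let $V_0$ be null and $X\subseteq\Sigma(V_0)\cup Y$, where $Y$ has rank at most $3$. Then $X\subseteq\Sigma(V_0)\cup\Sigma(V_1)$ for a null pair $(V_0,V_1)$. In particular, $X$ is exceptional.
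\end{lem}
\begin{proof}
If $Y\subseteq\Sigma(V_0)$, take $V_1$ null in a two-dimensional subspace of $V_0^\perp$ not containing $V_0$. Otherwise, the vectors orthogonal to $V_0$ and to $P(Y)$ form a subspace of dimension at least two which does not contain $V_0$. Take $V_1$ null in it.
\end{proof}

\begin{lem}\label{rank}
Let $V$ be null, and let $V'$ be orthogonal to $V$ and not a multiple of it. Then the set of $c\in\Sigma(V)$ with $[V',P(c)]=0$ has rank at most $3$.
\end{lem}
\begin{proof}
This is clear if $V$ is real. Otherwise $[V,\bar V]\ne0$, so the only combinations of $V$ and $\bar V$ orthogonal to $V$ are the multiples of $V$. Hence $V,\bar V,V'$ are independent, and $P(c)$ is orthogonal to all three.
\end{proof}

\begin{coro}\label{three}
If $E$ lies in a real affine hyperplane, then $\widehat E$ is exceptional if and only if it is contained in the union of a two-sphere and a circle, or in the union of two tangent two-spheres of that hyperplane.
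\end{coro}
\begin{proof}
Let $S$ be the completed hyperplane, and suppose $\widehat E\subseteq\Sigma(V_0)\cup\Sigma(V_1)$ for a null pair. If some $\Sigma(V_j)$ is not a two-sphere contained in $S$, its intersection with $S$ lies on a circle. Otherwise, in the normal form \eqref{lines}, we have two complex lines in one real hyperplane. They are parallel, so the spheres are tangent or equal.

Conversely, use Lemma \ref{circle} in the first case. In the second, send the point of tangency to $\infty$. The spheres become parallel planes, which a rotation turns into complex lines.
\end{proof}

\section{Holomorphic curves with omitted values}\label{curves}

\subsection{Entire curves}

\begin{pro}\label{entire}
Let $X\subseteq\widehat\HH$ and let $V:\C\to\Q$ be nonconstant and holomorphic. Lift $V$ to $\C^6\setminus\{0\}$. Suppose that, for each $c\in X$, the function $x_c=[V,P(c)]$ is zero-free or identically zero. Then $X$ is exceptional.
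\end{pro}
\begin{proof}
By Lemma \ref{circle} we may assume that $X$ has rank $5$ or $6$. The span $U$ of $P(X)$ is then nondegenerate, because its real part contains a vector of positive square. In rank $5$, $U^\perp$ is spanned by a real vector $\nu$ with $[\nu,\nu]=-1$, and we write $V=V^U+y\nu$ with $V^U\in U$ and $y$ entire. In rank $6$ we set $V^U=V$ and $y=0$.

Choose a basis of $U$ from $P(X)$. The coordinates of $V^U$ in the dual basis are among the $x_c$. Grouping proportional coordinates, we get
\[
V^U=\sum_{j=1}^m g_jV_j,
\]
where the $g_j$ are zero-free, no two of them are proportional, and the $V_j\in U$ are linearly independent. For $c\in X$ we have $x_c=\sum g_j[V_j,P(c)]$. By Borel's theorem, at most one of the numbers $[V_j,P(c)]$ is nonzero. Thus the sets
\[
X_j=\{c\in X:\ [V_j,P(c)]\ne0\}
\]
are pairwise disjoint. The equation of the quadric reads
\begin{equation}\label{eqq}
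y^2=\sum_{i,j}g_ig_j[V_i,V_j].
\end{equation}
If $m\le1$, this makes $V$ constant in $\Q$. So $m\ge2$.

\smallskip
\emph{Rank $6$.} Write $g_j=e^{h_j}$. The $h_j$ are distinct modulo constants, so some real linear functional on their span modulo constants takes distinct values $w_j$ on them. Order the indices so that $w_1<\dots<w_m$. Each of the sums $2w_1$, $w_1+w_2$, $w_{m-1}+w_m$, $2w_m$ arises from only one unordered pair of indices. Hence none of the corresponding products in \eqref{eqq} is proportional to another product, and Borel's theorem gives
\[
[V_1,V_1]=[V_1,V_2]=[V_{m-1},V_m]=[V_m,V_m]=0.
\]
If $m=2$, then $(V_1,V_2)$ is a null pair and $X\subseteq\Sigma(V_1)\cup\Sigma(V_2)$. If $m\ge3$, then $P(X_1)$ is orthogonal to $V_{m-1}$ and $V_m$, so $X_1$ has rank at most $3$ by Lemma \ref{rank}. Since $X\subseteq\Sigma(V_1)\cup X_1$, Lemma \ref{circle} applies.

\smallskip
\emph{Rank $5$.} The set $P(X\setminus X_j)$ is orthogonal to $V_j$ and $\nu$, so each $X\setminus X_j$ lies on a two-sphere. If $m\ge3$, then $P(X_1)$ is orthogonal to the independent vectors $V_2,V_3,\nu$, and Lemma \ref{circle} applies.

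Let $m=2$. If $V_1$ is null, then $X\setminus X_1$ has rank at most $3$ by Lemma \ref{rank} with $V'=\nu$, while $X_1\subseteq X\setminus X_2$ lies on a two-sphere. Again Lemma \ref{circle} applies, and the same holds if $V_2$ is null.

If neither is null, put $t=g_2/g_1$, a nonconstant zero-free function. Then
\[
(y/g_1)^2=[V_1,V_1]+2[V_1,V_2]\,t+[V_2,V_2]\,t^2 .
\]
The quadratic polynomial on the right has nonzero roots. A simple root would be taken by $t$ only with even multiplicity, contrary to Theorem \ref{nev}. So the polynomial is a square $(a_1+a_2t)^2$, that is, $[V_i,V_j]=a_ia_j$. The vectors $W_j=V_j+a_j\nu$ then form a null pair, and $X\subseteq\Sigma(W_1)\cup\Sigma(W_2)$.
\end{proof}

\begin{coro}\label{schwarz}
If $X$ is not exceptional, there is $C$ such that $(1-|z|^2)V^\#(z)\le C$ for every holomorphic map $V:\Delta\to\Q$ with values in $\Q_X$.
\end{coro}
\begin{proof}
Otherwise, composing with automorphisms of $\Delta$, we find such maps with $V_n^\#(0)\to\infty$. Brody's lemma gives a nonconstant entire curve in $\Q$. By Hurwitz's theorem it satisfies the hypothesis of Proposition \ref{entire}.
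\end{proof}

\subsection{Discs near a line}

Let $X\subseteq\Sigma(V_0)\cup\Sigma(V_1)$ for a null pair. The curve $t\mapsto V_0+tV_1$, $t\ne0$, need not lie in $\Q_X$, since a point of $X$ may belong to both spheres. The next statement removes this difficulty.

\begin{pro}\label{discs}
If $X$ is finite, then on every compact set $K\subset\C\setminus\{0\}$ the curve $V_0+tV_1$ is a uniform limit of polynomial null curves which map $K$ into $\Q_X$.
\end{pro}
\begin{proof}
Let $\ell$ be the span of $V_0,V_1$, and let $X_0=X\cap\Sigma(V_0)\cap\Sigma(V_1)$. At most one of $V_0,V_1$ is real. Suppose first that $V_1$ is not.

The form induced on $\ell^\perp/\ell$ is nondegenerate, and $(\ell^\perp)^\perp=\ell$. So we can choose $\tau\in\ell^\perp$ such that $[\tau,\tau]\ne0$, and $[\tau,P(c)]\ne0$ for all $c\in X_0$ with $P(c)\notin\ell$. Since $V_0,V_1,\tau$ are independent, there is $W$ with
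\[
[W,V_0]=-\tfrac12[\tau,\tau],\qquad [W,V_1]=[W,\tau]=0.
\]
Adding a multiple of $V_0$ preserves these equations, and lets us assume $[W,W]=0$. Expanding the square shows that
\[
V_\varepsilon(t)=V_0+tV_1+\varepsilon\tau+\varepsilon^2W
\]
satisfies $[V_\varepsilon(t),V_\varepsilon(t)]=0$.

If $c\in X\setminus X_0$, then $[V_\varepsilon(t),P(c)]$ tends, as $\varepsilon\to0$, to a nonzero multiple of $1$ or of $t$. It therefore has no zeros on $K$ for small $\varepsilon$. If $c\in X_0$, then
\[
[V_\varepsilon(t),P(c)]=\varepsilon[\tau,P(c)]+\varepsilon^2[W,P(c)]
\]
is independent of $t$. It is nonzero for small $\varepsilon\ne0$ when $P(c)\notin\ell$. When $P(c)=aV_0+bV_1$, we have $a\ne0$ because $V_1$ is not real, and the expression equals $\varepsilon^2a[W,V_0]\ne0$.

If $V_1$ is real, interchange $V_0$ and $V_1$ and use $tV_\varepsilon(1/t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

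If (a) holds, Corollary \ref{schwarz} gives (b), for arbitrary $E$. Applied to small discs in $D$, it shows that the maps $V_f$ are locally equicontinuous. Since $\Q$ is compact, (c) follows. Clearly (c) implies (d).

Now suppose that $\widehat E$ is finite and exceptional. We show that (d) and (b) both fail. Choose a null pair as in Lemma \ref{normalform}, and apply Proposition \ref{discs} with $t=e^{nz}$, $|z|\le2$. As $\infty\in\widehat E$, we obtain maps $F_n$, holomorphic near $\overline\Delta$, with values in
\[
Y=\{\zeta\in\C^4:\ Q(\zeta-c)\ne0\text{ for all }c\in E\},
\]
such that $[P(F_n)]$ is as close as we wish to $[V_0+e^{nz}V_1]$. The speed of the latter curve at $0$ is a positive multiple of $n$. So we may arrange that
\begin{equation}\label{speed}
P(F_n)^\#(0)\to\infty .
\end{equation}

\emph{Failure of (d).} Let $\Omega$ have no real points and let $z_0\in D$. Take a conformal map $\varphi$ of the upper half-plane onto $\Delta$ with $\varphi(z_0)=0$. The stems $F_n\circ\varphi$ define functions $f_n\in\F(\Omega,E)$ with $f_n^\#(z_0)\to\infty$. Hence $\{V_{f_n}\}$ is not normal.

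\emph{Failure of (b).} Let $K$ be the union of the segment $[-2\iota,2\iota]$ and the closed discs of radius $1$ centered at $\pm3\iota$. Define a continuous map $G:K\to Y$ as follows.
\begin{itemize}
\item On the upper disc, $G(z)=F_n(z-3\iota)$.
\item On $[0,2\iota]$, $G$ is a path in $Y$ from a point of $\HH\setminus E$ to $F_n(-\iota)$. Such a path exists because $Y$ is the complement of a hypersurface.
\item On the rest of $K$, $G(z)=\overline{G(\bar z)}$.
\end{itemize}
By Mergelyan's theorem, $G$ is a uniform limit of polynomial maps $H$. Replacing $H$ by $\frac12(H(z)+\overline{H(\bar z)})$, we may take their coefficients in $\RR^4$. For a close enough approximation, $H(K)\subset Y$ and
\[
P(H)^\#(3\iota)\ge P(F_n)^\#(0)-1.
\]
For small $\eta$, the $\eta$-neighborhood $K_\eta$ of $K$ is simply connected, symmetric about $\RR$, and mapped by $H$ into $Y$. Its Riemann map $\chi:\Delta\to K_\eta$, normalized by $\chi(0)=0$ and $\chi'(0)>0$, has real coefficients. So $H\circ\chi$ is the stem of some $f\in\F(\BB,E)$.

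Let $w=\chi^{-1}(3\iota)$. The Schwarz--Pick lemma, applied to $\chi^{-1}$ on the upper disc, gives $(1-|w|^2)|\chi'(w)|\ge1$. Therefore
\[
(1-|w|^2)f^\#(w)\ge P(F_n)^\#(0)-1,
\]
which is unbounded by \eqref{speed}. \qed

\section{The theorems of Montel and Schottky}\label{appl}

\subsection{Proof of Theorem \ref{schottky}}

\emph{Part (I).} By Theorem \ref{main} we may assume that $V_{f_n}\to V$ locally uniformly on $D$. By Hurwitz's theorem, the first homogeneous coordinate of $V$ is zero-free or identically zero. In the first case the stems converge locally uniformly, and so do the $f_n$. In the second case $|F_n|\to\infty$ locally uniformly, hence $M_{f_n}\to\infty$.

Suppose that we are in the second case and that $\Omega$ meets $\RR$. On $D\cap\RR$ the point $V$ is real and orthogonal to $P(\infty)$, so it equals $[P(\infty)]$. By the identity principle, $V\equiv[P(\infty)]$. If $f_n$ did not tend to $\infty$ locally uniformly, then along a subsequence we would have $f_n(q_n)\to p\in\HH$, with $q_n=x_n+y_nI_n$ in a compact set. Passing to the limit in the orthogonality of $V_{f_n}(x_n+\iota y_n)$ and $P(f_n(q_n))$ gives $[P(\infty),P(p)]=0$, contrary to \eqref{pair}.

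\begin{oss}
Without real points the second alternative cannot be improved to $f_n\to\infty$, for any finite $E$. Choose $c$ whose $i$-coordinate differs from those of the points of $E$. The functions $f_n(x+yI)=c+n(1+Ii)$, $y>0$, omit $E$. They equal $c$ for $I=i$ and tend to $\infty$ for every other $I$. This is why normality in Theorem \ref{main} is formulated in $\Q$.
\end{oss}

Part (II) rests on a Harnack inequality. In the next lemma, $\nabla^2$ denotes the Laplacian.

\begin{lem}\label{harnack}
Let $u\ge0$ be smooth on $\Delta$, with $0\le\nabla^2u\le a(1-|z|^2)^{-2}$. Then
\[
u(z)+2\le C(a)\,(u(w)+2)\,e^{2\rho(z,w)}\qquad(z,w\in\Delta).
\]
\end{lem}
\begin{proof}
Let $v=u+2$ and $r=1-1/v(0)\ge1/2$. On $|z|<r$ write $u=h-G$, where $h\ge0$ is harmonic and $G$ is the Green potential of $\nabla^2u$. The Green function with pole $\zeta$ has value $\log(r/|\zeta|)$ at $0$, and its gradient there has length $|\zeta|^{-1}(1-|\zeta|^2/r^2)$. Since $s\log(1/s)\le1-s^2$, both $G(0)$ and $|\nabla G(0)|$ are at most
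\[
a\int_0^r\frac{ds}{1-s^2}\le a\log(2v(0)).
\]
Harnack's inequality gives $|\nabla h(0)|\le2h(0)/r$. Also $h(0)=u(0)+G(0)$ and $u(0)/r\le v(0)$. Hence
\[
|\nabla v(0)|\le2v(0)+5a\log(2v(0)).
\]
The hypotheses are invariant under automorphisms of $\Delta$, so
\[
(1-|z|^2)|\nabla v|\le2v+5a\log(2v)
\]
everywhere. Thus $\Psi\circ v$ is $1$-Lipschitz for $\rho$, where
\[
\Psi(v)=\int_2^v\frac{ds}{2s+5a\log(2s)}.
\]
Since $\int_2^\infty s^{-2}\log(2s)\,ds<\infty$, the difference $\Psi(v)-\frac12\log v$ is bounded. The lemma follows.
\end{proof}

\emph{Part (II).} Let $u=\frac12\log k(F,F)\ge0$. Then $\nabla^2u=2(f^\#)^2$, so Lemma \ref{harnack} applies by Theorem \ref{main}(b). Since $|Q(F)|\le|F|^2$, Lemma \ref{image} gives
\[
\log^+M_f\le u\le\log(1+M_f^2).
\]
This proves the first inequality. For the second, take $w=0$ and note that $e^{2\rho(z,0)}=(1+|z|)/(1-|z|)$. \qed

\subsection{Proof of Theorem \ref{count}}

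\emph{Part (I).} We first find a null pair with $\widehat E\subseteq\Sigma(V_0)\cup\Sigma(V_1)$ and $\infty\notin\Sigma(V_0)\cap\Sigma(V_1)$.
\begin{itemize}
\item If $E$ lies in a plane, let $\Sigma(V_0)$ be that plane and let $V_1=P(c)$, where $c$ is a finite point of it.
\item Otherwise, let $\Sigma(V_0)$ be the two-sphere through four non-coplanar points of $E$. It does not contain $\infty$. At most three points of $\widehat E$ remain, and Lemma \ref{circle} provides $V_1$.
\end{itemize}
In particular $\widehat E$ is exceptional.

Exactly one of $V_0,V_1$ has nonzero first coordinate. The other is not a multiple of $P(\infty)$, because the two are orthogonal. So $[V_0+tV_1]=[P(\zeta_0+t^{\pm1}v)]$ with $v\ne0$. In the proof of Theorem \ref{main} we may then take
\[
|F_n(z)-\zeta_0-e^{\pm nz}v|\le1\qquad\text{on }\overline\Delta.
\]
The stems $F_n\circ\varphi$ are bounded at $z_0$ and unbounded on every neighborhood of $z_0$.

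\smallskip
\emph{Part (II).} Let $X=\{c_1,\dots,c_7,\infty\}$. Outside a proper algebraic subset of $\HH^7$, any five points of $X$ have rank $5$; we assume this. If $X$ is exceptional, then each of $\Sigma(V_0),\Sigma(V_1)$ contains exactly four of its points.

Fix a splitting of $X$ into two quadruples. The orthogonal complements of their real spans are negative definite planes $\Pi,\Pi'$. Let $\pi,\pi'$ be the orthogonal projections onto them. The operator $N=\pi\pi'|_\Pi$ is self-adjoint, and
\[
\Theta=(\tr N)^2-4\det N
\]
is a rational function of the real coordinates of $c_1,\dots,c_7$. It vanishes exactly when $N$ is scalar.

Let $V_0\in\Pi\otimes\C$ be null. Then $N$ is scalar if and only if $[NV_0,V_0]=[\pi'V_0,\pi'V_0]$ vanishes. In the two-dimensional space $\Pi'\otimes\C$, this happens if and only if $\pi'V_0$ is orthogonal to some null vector $V_1$. Since $[\pi'V_0,V_1]=[V_0,V_1]$, we conclude that $\Theta=0$ exactly when the two quadruples lie on the spheres of a null pair.

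By Lemma \ref{normalform}, $\Theta\ne0$ whenever the spheres through the two quadruples are disjoint. So $\Theta$ is not identically zero. There are finitely many splittings, and the claim follows.

\smallskip
\emph{Part (III).} An exceptional set lies on two two-spheres. If it has nine points, one of these spheres contains five of them. \qed

\end{document}
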